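\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tile}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\nexp}{\mathrm{NEXP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\pr}{\mathrm{pr}}

\title{A Translationally Invariant PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a PCP theorem for constraint systems that are the same at every site. We construct one finite set of nearest-neighbor constraints on the Cayley graph of $\SL_D(\F_2[s,t])$, for a constant $D$. The input is only a choice of periodic boundary conditions: two polynomials $f(t)$ and $h(s)$, which select the finite quotient $\SL_D(\F_2[s,t]/(f,h))$. We show that it is $\nexp$-complete to decide whether all constraints on this quotient can be satisfied or every assignment violates a constant fraction of them. This answers a question of Aharonov and Irani. They obtained a gap of order $N^{1/8}$ on a square grid with $N$ sites, where a linear gap is impossible.

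Our graphs have size polynomial in the length of the computation that they verify. With a larger fixed set of edges, the violated fraction can be made arbitrarily close to $1$. We also show that on these lattices no algorithm can take the constraints as input and approximate the ground energy per site in the thermodynamic limit, even to a fixed constant precision.
\end{abstract}

\tableofcontents

\section{Introduction}

By the Cook--Levin theorem, it is hard to decide whether all constraints of a constraint satisfaction problem (CSP) can be met. By the PCP theorem \cite{AS98,ALMSS98}, it remains hard under the promise that otherwise a constant fraction of them must fail. Both statements have a physical reading. A CSP is a classical local Hamiltonian, and the least number of violated constraints is its ground energy. The PCP theorem says that even the energy per particle is hard to estimate.

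The Hamiltonians produced by these theorems store the instance in an irregular pattern of interactions. The models of statistical mechanics are usually \emph{translationally invariant} (TI): one interaction is fixed and repeated over a lattice, and only the dimensions of the sample vary. Gottesman and Irani \cite{GI09} found that such a model can still be hard. For a fixed interaction on the square grid, with the side length as input, deciding the ground energy is $\nexp$-complete. Aharonov and Irani \cite{AI22} determined the complexity of the function version. On the way they proved that hardness survives an additive error of order $N^{1/8}$, where $N$ is the number of sites.

An error of order $N$ cannot be reached on a grid. The grid can be cut into boxes of constant size at a small cost per site, so the energy per site of a fixed model converges, and one constant approximates it on all large grids. Aharonov and Irani therefore asked whether some family of TI instances on other graphs is hard to approximate within $\Theta(N)$ \cite[Section 1.4]{AI22}. In other words, they asked whether the PCP theorem is compatible with translational invariance.

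We show that it is. The graphs can be taken to be the congruence quotients of a single matrix group, with its usual generators.

\subsection{Problem Definitions, Results and Main Challenges}

The natural setting for translational invariance beyond the grid is a Cayley graph. Sites are group elements, directions are generators, and the constraint on an edge depends only on its direction.

For $i\ne j$, let $e_{ij}(\alpha)$ be the identity matrix with $\alpha$ added in position $(i,j)$. For $D\ge3$ let
\[
S_D=\{e_{ij}(\alpha): 1\le i\ne j\le D,\ \alpha\in\{1,s,t\}\}.
\]
Let $\Gamma_D$ be the group of matrices over $\F_2[s,t]$ generated by $S_D$. (By a theorem of Suslin, which we do not need, it is all of $\SL_D(\F_2[s,t])$.) Two nonconstant polynomials $f\in\F_2[t]$ and $h\in\F_2[s]$ determine a finite quotient
\[
G(f,h)=\SL_D\big(\F_2[s,t]/(f,h)\big),\qquad N=|G(f,h)|.
\]
The polynomials play the part of the two side lengths of a torus. The Cayley graph of $G(f,h)$ has constant degree. Its balls of radius less than $\min(\deg f,\deg h)-1$ are identical to those of $\Gamma_D$, since a product of $j$ generators has entries of degree at most $j$.

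A set of \emph{tiling rules} $\tile$ consists of a finite set $\Sigma$ of tiles and a function $\cost_\sigma:\Sigma\times\Sigma\to\{0,1\}$ for each $\sigma\in S_D$. A tiling is a map $\chi:G(f,h)\to\Sigma$, and
\[
\lambda_0(\tile(f,h))=\min_\chi\ \sum_{g\in G(f,h)}\ \sum_{\sigma\in S_D}\cost_\sigma\big(\chi(g),\chi(g\sigma)\big).
\]

\begin{definition}
{\sc $(\tile,\varepsilon)$-GCT (Gapped Cayley Tiling)}

\noindent\textbf{Input:} The coefficients of $f$ and $h$.

\noindent\textbf{Output:} Decide whether $\lambda_0(\tile(f,h))=0$ or $\lambda_0(\tile(f,h))\ge\varepsilon N$, given that one of these holds.
\end{definition}

\begin{theorem}\label{th-main}
{\bf (Main)} There are $D$, tiling rules $\tile$ on $\Gamma_D$, and $\varepsilon>0$ such that $(\tile,\varepsilon)$-GCT is $\nexp$-complete.
\end{theorem}

In the hard instances $h$ is determined by $\deg f$, so the input can be regarded as a single integer whose binary digits are the coefficients of $f$. Both degrees tend to infinity, so no bounded neighborhood reveals anything about the instance. As in the classical PCP theorem, $N$ is polynomial in the running time of the computation being verified (Theorem \ref{th-hard}).

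Tiling rules can be defined in the same way for any finite generating set $S$ in place of $S_D$. With this freedom the gap can be made almost total.

\begin{theorem}\label{th-small}
For every $\delta>0$ there are $D$, a finite generating set $S$ of $\Gamma_D$, and tiling rules for $S$, such that it is $\nexp$-complete to decide, given $f$ and $h$, whether all $|S|N$ constraints can be satisfied or at most a $\delta$ fraction can.
\end{theorem}

Our last result concerns the thermodynamic limit. On $\Z^d$, the limiting energy per site can be computed from the rules to any desired precision. On $\Gamma_D$ a single constant precision is already out of reach.

\begin{theorem}\label{th-limit}
There are $D$ and $\varepsilon>0$ such that no algorithm, given tiling rules $\tile$ on $\Gamma_D$, distinguishes the following two cases.
\begin{enumerate}
\item $\lambda_0(\tile(f,h))=0$ for all irreducible $f$ of sufficiently large degree and all $h$.
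\item $\lambda_0(\tile(f,h))\ge\varepsilon N$ for all irreducible $f$ of sufficiently large degree and all $h$.
\end{enumerate}
\end{theorem}

Two difficulties stand in the way of these theorems. First, known TI reductions start a Turing machine from a boundary or from a sparse frame of marked sites. Our graphs have no boundary, and an adversary who may violate $\varepsilon N$ constraints can erase any structure of vanishing density. The instance has to be read from the global shape of the graph, by checks that involve a constant fraction of all sites. Second, a PCP is usually brought down to a constant alphabet by attaching to every large constraint an inner verifier made for that constraint. We can use only finitely many kinds of constraint in total, while the inner computations grow with the input.

\subsection{Tiling Rules and Layers}

It is convenient to let a constraint see more than one edge. A \emph{test} consists of a finite \emph{window} $W\subseteq\Gamma_D$ and a predicate on $W$-tuples of tiles. It accepts a tiling $\chi$ at $g$ if the predicate holds for $(\chi(gw))_{w\in W}$. The \emph{rejection rate} of $\chi$ is the fraction of $g$ at which the test does not accept. A test can be run on any subgroup of $G(f,h)$ that contains the image of $W$. Lemma \ref{lem-window} turns it into tiling rules on the whole group.

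We think of a matrix $g$ as the list of its columns. Multiplying on the right by a fixed matrix replaces the columns by fixed linear combinations of them. So a test can compare tiles attached to tuples of vectors that are related by a fixed linear pattern.

The construction has two layers, which occupy two diagonal blocks of the matrices. Layer 1 has a constant number of tiles, and verifies an arbitrary NP statement about $f$ and some strings of length polynomial in $\deg f$. Layer 2 verifies an exponentially long computation, using labels of polynomial length. Every site of Layer 2 has its own copy of Layer 1, which stores the labels near that site and verifies that they are legal.

\subsection{Proofs Overview}

\noindent{\bf Theorem \ref{th-main}: Layer 1.}
Let $f$ be irreducible of degree $n$. Squaring permutes the $n$ roots of $f$ in a cycle. A polynomial in several variables, evaluated on tuples of roots, is therefore an array indexed by a discrete torus. We show that a fixed finite system of identities between unknown polynomials can force these arrays to hold the coefficients of $f$ and the tableau of a Turing machine. The system does not depend on $f$. Only the ring in which it is solved does.

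We then rewrite the system as equations between multilinear forms on $\F_2[t]/(f)$, in which the only operation on the arguments is multiplication by $t$. Such equations involve a fixed linear pattern, and if they fail at all they fail on a constant fraction of the arguments. The tiles hold the values of the forms at the first few columns of the site. Kazhdan's property (T) ensures that a tiling which passes most checks really is close to a function of those columns alone.

\medskip
\noindent{\bf Theorem \ref{th-main}: Layer 2.}
With long labels, each site can be made to know its own position, and we can run an algebraic PCP in the style of \cite{BFL91,ALMSS98,BS08}. The remaining obstacle is that the low-degree test compares a line with a random point on it, while a site has only a constant number of neighbors. This is the purpose of the variable $s$. It generates a subfield $\F_q$ of size polynomial in $n$. The subgroup $\SL_3(\F_q)$ moves a point along a line, and by property (T) consistency under its few generators implies consistency under each of its elements.

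\medskip
\noindent{\bf Theorems \ref{th-small} and \ref{th-limit}.}
Parallel repetition takes a Cayley graph to a Cayley graph, which gives Theorem \ref{th-small}. Theorem \ref{th-limit} uses Layer 1 alone, together with the fact that its gap does not depend on the number of states of the Turing machine.

\subsection{Discussion, Related Work, and Open Problems}

The closest earlier work is \cite{GI09,AI22}. Ground energy densities of fixed models on $\Z^2$ are hard to compute when the number of digits is the input \cite{AI21,WC21}; see \cite{DCST26} for recent work on the quantum case. In those results the relative precision tends to zero. Satisfiability problems on groups were considered by Freedman \cite{Fre98}. Theorem \ref{th-limit} can be seen as a constant-gap analogue of the undecidability of the domino problem \cite{Ber66}. A constant-gap undecidability theorem of a different kind underlies the refutation of the Aldous--Lyons conjecture \cite{BCLV24,BCV25}. There one optimizes over all finite actions of a free group, whereas here the graphs are prescribed.

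PCPs have been placed on structured graphs, such as de Bruijn graphs \cite{DM11} and high-dimensional expanders \cite{BMV25}, and on graphs that depend only on the input length \cite{FJ12}. In those constructions the instance is written into constraints that vary from place to place. Locally testable codes with large symmetry groups have been studied in \cite{KS08,KW10,DLZ23}. We are not aware of an earlier PCP on Cayley graphs with fixed invariant constraints.

Several ingredients come from earlier work. Composition of an outer and an inner verifier is due to Arora and Safra \cite{AS98}. The arithmetization in Layer 2 follows \cite{BFL91,BS08}. Algebraic inner verifiers of subexponential length, and the resulting proofs of the PCP theorem with at most one composition, appear in \cite{ABSSW25,ABSSW26}. Describing a tableau by relations on tuples is the idea behind Fagin's theorem \cite{Fag74}. Groups of elementary matrices over polynomial rings were developed as a source of expanders by Shalom, Kassabov and others \cite{Sha06,Kas07,EJ10}. Our contribution is the invariant inner verifier, which reads its instance from the modulus $f$, and the realization of the whole proof system on one Cayley graph.

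Our $D$ is a large constant and our $\varepsilon$ is small. It would be interesting to prove Theorem \ref{th-main} for $D=3$, or for $\SL_D(\Z/m\Z)$ with input $m$. Layer 1 uses only the variable $t$, but we do not know how to obtain $\nexp$-hardness without $s$. All our results are classical, and we do not address the quantum questions raised in \cite{AI22}.

\subsection{Paper Outline}

Section \ref{sec-tools} collects the tools. Section \ref{sec-L1} constructs Layer 1, which all three theorems use, and Section \ref{sec-L1analysis} analyzes it. Section \ref{sec-main} adds Layer 2 and proves Theorem \ref{th-main}. Sections \ref{sec-small} and \ref{sec-limit} prove Theorems \ref{th-small} and \ref{th-limit}.

\section{Tilings, Turing Machines and Expansion}\label{sec-tools}

\subsection{From Windows to Edges}

\begin{lemma}\label{lem-window}
{\bf [Tests Give Tiling Rules]}
From a test with window $W$ one can compute tiling rules $\tile$ with the following property, where $C_W$ depends only on $W$. Let $G'$ be a subgroup of $G(f,h)$ containing the image of $W$. If some tiling of $G'$ has rejection rate $0$, then $\lambda_0(\tile(f,h))=0$. If every tiling of $G'$ has rejection rate at least $\eta$, then $\lambda_0(\tile(f,h))\ge\eta N/C_W$.
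\end{lemma}

\begin{proof}
On each coset $gG'$ the test is a separate copy of the test on $G'$. So we may assume that $G'=G(f,h)$.

Let $\mathcal B\supseteq W$ be a ball of radius $\rho$ around $1$ in $\Gamma_D$. A new tile is a map $\theta$ from $\mathcal B$ to the old tiles. Put $\cost_\sigma(\theta,\theta')=0$ exactly when $\theta|_W$ satisfies the predicate and $\theta(\sigma b)=\theta'(b)$ whenever $b,\sigma b\in\mathcal B$. If $\chi$ is accepted everywhere, the tiles $\theta_g(b)=\chi(gb)$ have cost $0$.

Conversely, given tiles $\theta_g$, let $\chi(g)=\theta_g(1)$. Fix a shortest word $\sigma_1\cdots\sigma_j$ for each $w\in W$. If the edges of the path $g,g\sigma_1,\dots,gw$ have cost $0$, then
\[
\theta_g(w)=\theta_{g\sigma_1}(\sigma_2\cdots\sigma_j)=\dots=\chi(gw).
\]
So if $\chi$ is rejected at $g$, there is a violated edge leaving $g$ or on one of these paths. Each directed edge is charged for at most $\rho|W|+1$ sites $g$.
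\end{proof}

\subsection{Tableaux of Turing Machines}

We use the standard encoding of computations by Wang tiles; see for example \cite{vEB97}. Turing machines are nondeterministic and have one tape, which is infinite to the right.

\begin{fact}\label{fact-tableau}
{\bf [Tableaux]}
From a Turing machine $\Phi$ one can compute a finite set of Wang tiles, a subset allowed on each of the left, right and top sides of a square, and for each input symbol or blank a subset allowed in a bottom cell holding that symbol. These have the following property. Write an input $z$, followed by blanks, along the bottom of a square of side $L>\max(|z|,3)$. If $\Phi$ accepts $z$ within $L/2$ steps, the square can be tiled. If the square can be tiled, $\Phi$ accepts $z$.
\end{fact}

\subsection{Consequences of Property (T)}

Let $B$ be one of the rings $\F_2[s]$, $\F_2[t]$, $\F_2[s,t]$, and let $d\ge3$. Let $\EL_d(B)$ be the group generated by all $e_{ij}(\alpha)$ with $\alpha\in B$. For distinct $i,l,j$ we have
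\begin{equation}\label{eq-comm}
e_{ij}(\alpha)e_{ij}(\beta)=e_{ij}(\alpha+\beta),\qquad [e_{il}(\alpha),e_{lj}(\beta)]=e_{ij}(\alpha\beta).
\end{equation}
So $\EL_d(B)$ is generated by the $e_{ij}(\alpha)$ in which $\alpha$ is $1$ or a variable. We call these the \emph{standard generators}. By Gaussian elimination, $\EL_d(B)$ maps onto $\SL_d(R)$ for every finite quotient $R$ of $B$. Right multiplication by $e_{ij}(\alpha)$ adds $\alpha$ times column $i$ to column $j$.

The group $\EL_d(B)$ has Kazhdan's property (T). This holds for every finitely generated ring with $1$ and every $d\ge3$ \cite[Theorem 1.1]{EJ10}.

\begin{lemma}\label{lem-T}
{\bf [From Generators to All Elements]}
Let $\EL_d(B)$ act on the right on finite sets $\mathcal X$ and $\mathcal Y$. For $\psi:\mathcal X\to\mathcal Y$ put $\err(\gamma)=\Pr_{x\in\mathcal X}[\psi(x\gamma)\ne\psi(x)\gamma]$. If $\err(\sigma)\le\eta$ for all standard generators $\sigma$, then $\err(\gamma)\le C\eta$ for all $\gamma\in\EL_d(B)$, where $C$ depends only on $d$.
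\end{lemma}

\begin{proof}
By property (T) there is $C_0$ such that, in any unitary representation, every vector $\xi$ lies within $C_0\max_\sigma\|\sigma\xi-\xi\|$ of an invariant vector. Hence $\|\gamma\xi-\xi\|\le2C_0\max_\sigma\|\sigma\xi-\xi\|$. Take the permutation representation on $\mathcal X\times\mathcal Y$, and let $\xi$ be the indicator of the graph of $\psi$, scaled to length $1$. Then $\|\gamma\xi-\xi\|^2=2\,\err(\gamma)$.
\end{proof}

\begin{lemma}\label{lem-columns}
{\bf [Dependence on Few Columns]}
Let $R$ be a finite quotient of $B$ and let $0\le m\le d-3$. Let $\Lambda\le\SL_d(R)$ be the stabilizer of the first $m$ standard basis vectors, and let $\Lambda\le K\le\SL_d(R)$. Suppose that a function $\psi$ on $K$ satisfies $\Pr_k[\psi(k\sigma)\ne\psi(k)]\le\eta$ for every standard generator $\sigma=e_{ij}(\alpha)$ with $j>m$. Then $\psi$ agrees with a function of the first $m$ columns outside a fraction $C\eta$ of $K$, where $C$ depends only on $d$.
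\end{lemma}

\begin{proof}
Put $\err(\gamma)=\Pr_k[\psi(k\gamma)\ne\psi(k)]$. Then $\err(\gamma\gamma')\le\err(\gamma)+\err(\gamma')$ and $\err(\gamma^{-1})=\err(\gamma)$. By Lemma \ref{lem-T}, $\err=O(\eta)$ on the lower right block $\SL_{d-m}(R)$. For $i\le m<j$ and $\alpha\in R$, choose $l>m$ with $l\ne j$. By (\ref{eq-comm}), $e_{ij}(\alpha)=[e_{il}(1),e_{lj}(\alpha)]$, so this element also has error $O(\eta)$. Every element of $\Lambda$ is a product of one element of the block and $m(d-m)$ such matrices. Thus $\err=O(\eta)$ on $\Lambda$.

Averaging over $\gamma\in\Lambda$ shows that $\psi(k)$ is the most frequent value of $\psi$ on $k\Lambda$, except for a fraction $O(\eta)$ of the $k$. The coset $k\Lambda$ is determined by the first $m$ columns of $k$.
\end{proof}

\begin{fact}\label{fact-uniform}
{\bf [Columns Are Nearly Uniform]}
Let $R$ be a finite field and $m<d$. The first $m$ columns of a random element of $\SL_d(R)$ are within statistical distance $2/|R|$ of independent uniform vectors. The same holds for columns $2,\dots,m$ when the first column is fixed.
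\end{fact}

This holds because $\SL_d(R)$ is transitive on linearly independent $m$-tuples, and random vectors are dependent with probability at most $\sum_{i<m}|R|^{i-d}$.

\subsection{Low-Degree Tests}

Distances between functions are relative Hamming distances, and degree means total degree. Recall that a nonzero polynomial function of degree at most $r$ over $\F_2$ is nonzero on at least a $2^{-r}$ fraction of the points. Over $\F_q$, one of degree at most $\Delta$ vanishes on at most a $\Delta/q$ fraction.

\begin{fact}\label{fact-binary}
{\bf [Testing over $\F_2$]} \cite{AKKLR05}, \cite[Theorem 1]{BKSSZ10}.
There is $\eta_*>0$ with the following property. Let $F:\F_2^m\to\F_2$ with $m\ge a+2$. Suppose that $\sum_{J\subseteq[a+1]}F(v+\sum_{j\in J}z_j)$ is nonzero with probability at most $\eta<\eta_*$, for independent uniform $v,z_1,\dots,z_{a+1}$. Then $F$ is $2\eta$-close to a polynomial of degree at most $a$.
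\end{fact}

The cited theorem conditions on the $z_j$ being linearly independent. That event has probability at least $1/2$, which accounts for the factor $2$.

For $F:\F_q^m\to\F_q^\ell$, let $\delta_\Delta(F)$ be the average, over uniform $p,p'\in\F_q^m$, of the distance from $\lambda\mapsto F(p+\lambda p')$ to the nearest polynomial map of degree at most $\Delta$.

\begin{lemma}\label{lem-lines}
{\bf [Testing on Lines]}
There is $c_0\ge3$ such that if $q\ge c_0\Delta$ and $\delta_\Delta(F)\le\delta\le1/10$, then $F$ is $4\delta$-close to a polynomial map of degree at most $\Delta$.
\end{lemma}

\begin{proof}
For $\ell=1$ this is the theorem of Friedl and Sudan \cite{FS95}, with $2\delta$ in place of $4\delta$. In general, for every $\mu\in\F_q^\ell$ the function $\mu\cdot F$ is then $2\delta$-close to a polynomial $P_\mu$. Since $6\delta<1-\Delta/q$, the polynomial $P_\mu$ is unique and depends linearly on $\mu$. So $P_\mu=\mu\cdot P$ for a polynomial map $P$. Averaging over $\mu$ gives $(1-1/q)\,\mathrm{dist}(F,P)\le2\delta$.
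\end{proof}

\section{Layer 1 Construction: Computing on the Roots of $f$}\label{sec-L1}

In this section and the next, $f$ is irreducible of degree $n\ge2$. Let $R_0=\F_2[t]/(f)$, and let $X\subseteq R_0$ be the set of roots of $f$. All tensor products are over $\F_2$.

\subsection{Systems of Identities}

We identify $R_0^{\otimes a}$ with $\F_2[y_1,\dots,y_a]/(f(y_1),\dots,f(y_a))$. By interpolation, evaluation identifies this ring with the ring of functions $\varphi:X^a\to R_0$ that satisfy
\begin{equation}\label{eq-galois}
\varphi(y_1^2,\dots,y_a^2)=\varphi(y_1,\dots,y_a)^2 .
\end{equation}

\begin{definition}{\bf [Systems]}
A \emph{system} has finitely many unknowns, each with an arity $a\ge1$, and finitely many identities $E=0$. Each $E$ is a formula built with $+$ and $\times$ from $0$, $1$, variables, and terms $\varphi(z_1,\dots,z_a)$. Here $\varphi$ is an unknown and each $z_i$ is a variable or the square of a variable. A \emph{solution over $f$} assigns an element of $R_0^{\otimes a}$ to each unknown of arity $a$, so that every identity holds for all values of its variables in $X$. The \emph{width} of the system is the largest number of symbols in one identity.
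\end{definition}

For $y_0\in X$, every root is $y_0^{2^i}$ for a unique $i\in\Z_n$. We encode a string $Y$ of $n^c$ bits, indexed by $\Z_n^c$, as the function
\[
\widehat Y\big(y_0,y_0^{2^{i_1}},\dots,y_0^{2^{i_c}}\big)=Y(i_1,\dots,i_c).
\]
By (\ref{eq-galois}), these encodings are exactly the elements $\varphi\in R_0^{\otimes(c+1)}$ with $\varphi^2=\varphi$. We call an unknown \emph{Boolean} if the system contains this identity for it.

\begin{lemma}\label{lem-roots}
{\bf [Systems Verify NP Statements about $f$]}
Let $1\le c<c'$. Let $\Phi$ be a Turing machine whose input consists of $f$ and $n^c$-bit strings $Y_1,\dots,Y_m$, written on parallel tracks. One can compute a system with distinguished unknowns $\varphi_1,\dots,\varphi_m$, whose width is bounded in terms of $c'$ and $m$ alone, such that for every irreducible $f$ of degree $n\ge2$:
\begin{enumerate}
\item If $\Phi$ accepts $(f,Y_1,\dots,Y_m)$ within $n^{c'}/2$ steps, there is a solution with $\varphi_j=\widehat Y_j$ for all $j$.
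\item In every solution, $\varphi_j=\widehat Y_j$ for strings such that $\Phi$ accepts $(f,Y_1,\dots,Y_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the $\varphi_j$ Boolean. We add three groups of identities.

\emph{Indices.} The identities $(y_0+y_1)\,\eq(y_0,y_1)=0$ and $\eq(y_0,y_0)=1$ force the unknown $\eq$ to be the indicator of equality. Read each variable $y_j$ as the index $i_j\in\Z_n$ with $y_j=y_0^{2^{i_j}}$. Then
\[
\eq(y_j,y_0),\qquad \eq(y_j^2,y_0),\qquad \eq(y_j,y_k),\qquad \eq(y_j^2,y_k)
\]
are the truth values of $i_j=0$, $i_j=n-1$, $i_j=i_k$ and $i_j+1=i_k$. Boolean connectives are polynomials over $\F_2$. So any universally quantified propositional formula in these atoms, and in entries of Boolean unknowns, can be written as an identity. Regard a $c'$-tuple of indices as a number $p$ in base $n$. The conditions $p=0$, $p=n^{c'}-1$, $p<n$, $p<n^c$ and $p'=p+1$ are such formulas, of size bounded in terms of $c'$.

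\emph{Reading $f$.} Take a Boolean unknown $C$ and another unknown $U$, both of arity $2$. Impose
\[
U(y_0,y_0)=1,\qquad \big(1+\eq(y_0,y_1^2)\big)\,U(y_0,y_1^2)=y_0\,U(y_0,y_1)+C(y_0,y_1).
\]
Write $U_i$ and $C_i$ for the values at $y_1=y_0^{2^i}$. The identities say that $U_0=1$, that $U_{i+1}=y_0U_i+C_i$ for $i<n-1$, and that $y_0U_{n-1}+C_{n-1}=0$. They can be solved exactly when
\[
y_0^n+C_0y_0^{n-1}+\dots+C_{n-1}=0 .
\]
Since $f$ is the minimal polynomial of $y_0$, this says that the $C_i$ are the non-leading coefficients of $f$. We take this list as the input track for $f$. The values $U_i$ are polynomials in $y_0$ over $\F_2$, so they satisfy (\ref{eq-galois}).

\emph{The tableau.} Apply Fact \ref{fact-tableau} with $L=n^{c'}$. For each Wang tile $\theta$, take a Boolean unknown $A_\theta$ with $2c'$ indices, which marks the cells holding $\theta$. Impose $A_\theta A_{\theta'}=0$ for $\theta\ne\theta'$, and $\sum_\theta A_\theta=1$. Split this sum into short identities, using further unknowns for the partial sums. Add one identity for each forbidden pair of adjacent tiles, and one for each tile forbidden on a side. Finally, add one identity for each tile and each input symbol under which that tile is forbidden in the bottom row. The input symbol at position $p$ is determined by $C$, the $\varphi_j$, and the conditions $p<n$ and $p<n^c$.

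The number of identities depends on $\Phi$, but their sizes depend only on $c'$ and $m$. Both claims follow from Fact \ref{fact-tableau}.
\end{proof}

\subsection{Separating the Variables}

A system is \emph{$r$-separated} if its unknowns have arity at most $r$ and each identity says that a sum of at most $r$ terms is zero, every term having the form
\begin{equation}\label{eq-term}
y_1^{e_1}\cdots y_r^{e_r}\prod_j\varphi_j(y_{I_j}).
\end{equation}
Here $e_i\le r$, the $\varphi_j$ are unknowns, and the $I_j$ are pairwise disjoint tuples of distinct indices from $[r]$.

\begin{lemma}\label{lem-separate}
{\bf [Separation]}
From any system one can compute an $r$-separated system with additional unknowns, where $r$ depends only on the width, such that for every $f$ the solutions of the first are the restrictions of the solutions of the second.
\end{lemma}

\begin{proof}
Consider an identity $E(y)=0$. In every occurrence of an unknown, replace each argument $p_l(y)$ by its own new variable $z_l$. Call the result $E^*(y,z)$. When $E^*$ is expanded, the unknowns in each term have disjoint sets of variables.

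Each $p_l$ is a variable or its square, so $f(p_l(y))$ is zero modulo the $f(y_i)$. Hence the substitution $z_l\mapsto p_l(y)$ is a well-defined homomorphism between the corresponding tensor powers of $R_0$, and its kernel is generated by the elements $z_l+p_l(y)$. Therefore $E=0$ if and only if there are $Q_l$ with
\[
E^*(y,z)+\sum_l\big(z_l+p_l(y)\big)\,Q_l(y,z)=0 .
\]
Take the $Q_l$ as new unknowns and expand. The resulting identity is separated, and its size is bounded in terms of the size of $E$.
\end{proof}

\subsection{From Identities to Multilinear Forms}

Let $\tau:R_0\to\F_2$ be any $\F_2$-linear map with $\tau(1)=1$. For $\varphi\in R_0^{\otimes a}$ define
\[
\varphi^\tau(u_1,\dots,u_a)=\tau^{\otimes a}\big(\varphi\cdot(u_1\otimes\dots\otimes u_a)\big).
\]
Since $R_0$ is a field, the pairing $\tau(uu')$ is nondegenerate. So $\varphi\mapsto\varphi^\tau$ is a linear bijection from $R_0^{\otimes a}$ to the $\F_2$-multilinear forms on $R_0^a$. The form of the term (\ref{eq-term}) is
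\begin{equation}\label{eq-form}
\prod_j\varphi_j^\tau\big((t^{e_i}u_i)_{i\in I_j}\big)\ \prod_{i\notin\bigcup_jI_j}\tau(t^{e_i}u_i).
\end{equation}
A separated identity therefore holds exactly when the sum of the expressions (\ref{eq-form}) over its terms vanishes for all $u_1,\dots,u_r$. We call this its \emph{form equation}.

From now on we treat $\tau$ as one more unknown form, of arity $1$. Form equations do not mention $f$. They make sense for $\F_2$-multilinear forms on any vector space over $R_0$, and their left sides are multilinear in $u_1,\dots,u_r$.

\subsection{The Tiles and Checks for Layer 1}

Fix an $r$-separated system. Let $d=r(r+2)+4$ and $M=R_0^d$. In Layer 1 we number rows and columns from $0$, and we write $v_0,\dots,v_{d-1}\in M$ for the columns of a matrix $k$. The test runs on
\[
K=\{k\in\SL_d(R_0): v_0=(1,0,\dots,0)^{\mathsf T}\}.
\]
A tile has one bit for each unknown, including $\tau$. A tiling is thus a family of \emph{tables} $T_\varphi,T_\tau:K\to\F_2$. The arity of a table is that of its unknown.

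We call $v=(v_1,\dots,v_r)\in M^r$ the \emph{base} of $k$. An \emph{offset} $u=(u_1,\dots,u_r)$ is an $r$-tuple of linear combinations of $v_0,v_{r+1},\dots,v_{d-1}$, with fixed coefficients in $\F_2[t]$. For each offset there is a fixed matrix $\gamma_u\in\EL_d(\F_2[t])$ such that $k\gamma_u$ has base $v+u$ and its other columns are those of $k$. For a table $T$ of arity $a$, define the \emph{reading}
\[
\langle T;u_1,\dots,u_a\rangle=\sum_{J\subseteq[a]}T(k\gamma_{u_J}),
\]
where the offset $u_J$ has $u_i$ in position $i$ for $i\in J$, and $0$ elsewhere. We also use the offsets $z_j=(v_{jr+1},\dots,v_{jr+r})$ for $1\le j\le r+1$, and put $z_J=\sum_{j\in J}z_j$.

The test accepts at $k$ if all of the following hold.
\begin{description}
\item[Base check.] $T(k\sigma)=T(k)$ for every table $T$ and every standard generator $\sigma=e_{ij}(\alpha)$ of $\EL_d(\F_2[t])$ with $j>r$.
\item[Degree check.] $\sum_{J\subseteq[a+1]}T(k\gamma_{z_J})=0$ for every table $T$, where $a$ is its arity.
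\item[Unit check.] $\langle T_\tau;v_0\rangle=1$.
\item[Equation check.] Every form equation holds at $u_i=v_{r+i}$ $(1\le i\le r)$, with each value of a form replaced by the corresponding reading of its table.
\end{description}
The test does not depend on $f$. Its window maps into $K$, and can be chosen to depend only on $r$.

\section{Analysis of Layer 1: Decoding a Solution}\label{sec-L1analysis}

\begin{lemma}\label{lem-L1}
{\bf [Summary of Layer 1]}
For each $r$ there are $\eta_0>0$ and $n_0$ such that the following hold for every $r$-separated system and every irreducible $f$ of degree $n\ge n_0$.
\begin{enumerate}
\item Every solution gives a tiling of $K$ with rejection rate $0$. The table $T_\varphi$ depends only on the value of $\varphi$, and $T_\tau$ is the same for all solutions.
\item Every tiling with rejection rate at most $\eta_0$ can be decoded to a solution.
\item Let $T$ and $T'$ be two such tilings, and let $\varphi,\varphi'$ be unknowns of equal arity. Suppose that $T_\tau$ is $\eta_0$-close to $T'_\tau$ and $T_\varphi$ is $\eta_0$-close to $T'_{\varphi'}$. Then the value of $\varphi$ decoded from $T$ equals the value of $\varphi'$ decoded from $T'$.
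\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} Fix one $\tau$ with $\tau(1)=1$, and let $\pr:M\to R_0$ be coordinate $0$. Put
\[
T_\varphi(k)=\varphi^\tau(\pr\,v_1,\dots,\pr\,v_a),\qquad T_\tau(k)=\tau(\pr\,v_1).
\]
A table of arity $a$ is then a polynomial of degree at most $a$ in the $\F_2$-coordinates of the base. So the base and degree checks pass. By multilinearity, $\langle T_\varphi;u_1,\dots,u_a\rangle=\varphi^\tau(\pr\,u_1,\dots,\pr\,u_a)$, and likewise for $\tau$. Since $\pr$ is $R_0$-linear and $\pr\,v_0=1$, the other two checks pass.

\emph{Part 2.} Say that an event holds \emph{almost always} if it fails with probability $O(\eta_0+2^{-n})$, where the implied constant depends only on $r$. We take $\eta_0$ small and $n_0$ large in terms of $r$. We never take a union bound over all tables or all identities. By Fact \ref{fact-uniform}, the columns $v_1,\dots,v_{r(r+2)}$ are within statistical distance $2^{1-n}$ of independent uniform elements of $M$.

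Fix a table $T$ of arity $a$. By the base check and Lemma \ref{lem-columns} with $m=r+1$, there is $F:M^r\to\F_2$ such that $T(k)=F(v)$ almost always. For each fixed offset $u$, the element $k\gamma_u$ is uniform in $K$, so $T(k\gamma_u)=F(v+u)$ almost always. The degree check and Fact \ref{fact-binary} now give a polynomial $P_T$ of degree at most $a$ on the $\F_2$-space $M^r$ such that
\begin{equation}\label{eq-close}
T(k)=P_T(v)\quad\text{almost always.}
\end{equation}

The $a$-fold derivative of a polynomial of degree at most $a$ does not depend on the base point, and is multilinear in the directions. Hence
\[
\omega_T(u_1,\dots,u_a)=\sum_{J\subseteq[a]}P_T(v+u_J)
\]
is independent of $v$, and is an $\F_2$-multilinear form on $M^a$. Applying (\ref{eq-close}) at the $2^a$ points $k\gamma_{u_J}$ shows that each fixed reading of $T$ almost always equals the corresponding value of $\omega_T$.

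The vector $v_0$ is the same for all $k$, so the unit check gives $\omega_{T_\tau}(v_0)=1$. Now fix a form equation. It involves at most $r^2$ readings. By the equation check, the forms $\omega_T$ satisfy it for almost all $(u_1,\dots,u_r)\in M^r$. Its left side is multilinear, so it is either identically zero or nonzero on at least a $2^{-r}$ fraction of $M^r$. It must therefore be identically zero.

Restrict all forms to the line $R_0v_0$, which we identify with $R_0$. This commutes with multiplication by $t$, so the form equations still hold. The restriction of $\omega_{T_\tau}$ is a map $\tau$ with $\tau(1)=1$. For each unknown, let $\varphi$ be the unique element such that $\varphi^\tau$ is the restriction of $\omega_{T_\varphi}$. These elements form a solution.

\emph{Part 3.} By (\ref{eq-close}), the polynomials of $T_\varphi$ and $T'_{\varphi'}$ agree almost always. They have degree at most $r$, so they are equal. The same holds for $T_\tau$ and $T'_\tau$. The decoded value depends only on these two polynomials.
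\end{proof}

\section{Gapped Cayley Tiling is $\nexp$-complete}\label{sec-main}

\subsection{Containment}

We have $N\le2^{D^2\deg f\deg h}$. So a tiling can be guessed, and its cost computed, in time exponential in a polynomial of the input length.

\subsection{Hardness}

Fix a language $\mathcal L$ accepted by a Turing machine in time $|x|^{|x|}$ on all sufficiently long inputs. By padding, $\mathcal L$ can be chosen to be $\nexp$-complete. We assume throughout that $x$ is sufficiently long, since finitely many inputs can be handled separately. Let $n$ be the least number of the form $2\cdot3^j$ with $n\ge2|x|+3$.

\begin{lemma}\label{lem-encode}
{\bf [Encoding the Input as a Modulus]}
There is an injective polynomial-time map $x\mapsto f_x$ such that $f_x\in\F_2[t]$ is irreducible of degree $n$.
\end{lemma}

\begin{proof}
The polynomial $t^n+t^{n/2}+1$ is irreducible \cite{vL99}, so it gives a model of $\F_{2^n}$. A normal basis $\nu,\nu^2,\dots,\nu^{2^{n-1}}$ can be found in deterministic polynomial time \cite{Len91}. Let $\beta$ have coordinates $1x10^{n-|x|-2}$ in this basis, and let $f_x$ be its minimal polynomial. Squaring rotates the coordinates. The final block is the unique longest cyclic run of zeros. So $\beta$ has $n$ distinct conjugates, and each of them determines $x$.
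\end{proof}

Let $\Delta=n^{c_1}$, for a constant $c_1\geq 1$ fixed below. Let $q$ be the least power of $2$ with $q\ge\Delta^4$ and $\log_2q\equiv1\pmod6$. Let $h_x\in\F_2[s]$ be the lexicographically first irreducible polynomial of degree $\log_2q$. It can be found by exhaustive search, as $q$ is polynomial in $n$. The reduction is
\[
x\longmapsto(f,h)=(f_x,h_x).
\]
The two degrees are coprime, so $R=\F_2[s,t]/(f,h)$ is a field. It contains $R_0=\F_2[t]/(f)$ and $\F_q=\F_2[s]/(h)$, and it has the basis $1,t,\dots,t^{n-1}$ over $\F_q$.

\subsection{Layer 2: Verifying the Long Computation}

\noindent{\bf Arithmetization.}
Choose $H\subseteq\F_q$ whose size is a power of $2$ in $[n,2n)$, and identify its elements with bit strings. Let $Z(y)=\prod_{\alpha\in H}(y-\alpha)$. Apply Fact \ref{fact-tableau} to the machine for $\mathcal L$, with a square of side $|H|^{n/2}\ge2|x|^{|x|}$. Identify the cells with $H^n$, and the Wang tiles with some elements of $H$.

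For $b,b'\in H^n$ and $\alpha,\alpha'\in H$, consider the statement that placing $\alpha$ at $b$ and $\alpha'$ at $b'$ breaks a rule. This means that $\alpha$ is not a tile, or is not allowed at $b$, or that $b'$ is the right or upper neighbor of $b$ and the tiles do not match. The statement is expressed by a Boolean formula of size polynomial in $n$, which can be computed from $x$. In this formula, replace each input bit by the univariate polynomial of degree less than $|H|$ that computes it on $H$, and replace the connectives by their polynomials over $\F_2$. We obtain a polynomial $B_x$ over $\F_q$, which can be evaluated in polynomial time, and whose degree is bounded by a polynomial in $n$ that does not depend on $q$. Then $x\in\mathcal L$ if and only if there is $\Theta:H^n\to H$ with
\begin{equation}\label{eq-witness}
B_x\big(b,b',\Theta(b),\Theta(b')\big)=0\qquad\text{for all }b,b'\in H^n .
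\end{equation}
Fix $c_1$ so that $\Delta\ge4n^3$ and $\Delta\ge2n^2\deg B_x$.

Regard $V=R^6$ as a vector space over $\F_q$. For $v\in V$, let $u(v)\in\F_q^n$ be the coordinates of its first entry. For $v_1,v_2\in V$, write $b=(b_1,\dots,b_{2n})=(u(v_1),u(v_2))$. We consider polynomial maps $P=(P_0,\dots,P_{3n}):V^2\to\F_q^{3n+1}$ that satisfy, for all $v_1,v_2,v_3\in V$,
\begin{align}
P_0(v_1,v_2)&=P_0(v_1,v_3),\label{eq-O1}\\
Z\big(P_0(v_1,v_2)\big)&=\sum_{i=1}^{n}P_i(v_1,v_2)\,Z(b_i),\label{eq-O2}\\
B_x\big(b,P_0(v_1,v_2),P_0(v_2,v_1)\big)&=\sum_{i=1}^{2n}P_{n+i}(v_1,v_2)\,Z(b_i).\label{eq-O3}
\end{align}

\begin{lemma}\label{lem-arith}
{\bf [Polynomial Certificates]}
A map $P$ of degree at most $\Delta$ satisfying (\ref{eq-O1})--(\ref{eq-O3}) exists if and only if $x\in\mathcal L$.
\end{lemma}

\begin{proof}
Given $\Theta$, extend it to a polynomial on $\F_q^n$ of degree less than $|H|$ in each variable, and put $P_0(v_1,v_2)=\Theta(u(v_1))$. The left sides of (\ref{eq-O2}) and (\ref{eq-O3}) are polynomials of degree at most $\Delta$ in $b_1,\dots,b_n$ and in $b_1,\dots,b_{2n}$, respectively. They vanish when these variables lie in $H$. Dividing successively by the $Z(b_i)$ leaves remainder zero, and the quotients are the other $P_i$.

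Conversely, for each $b\in H^n$ choose $v$ with $u(v)=b$, and put $\Theta(b)=P_0(v,0)$. By (\ref{eq-O2}), $\Theta(b)\in H$. By (\ref{eq-O1}) and (\ref{eq-O3}), $\Theta$ satisfies (\ref{eq-witness}).
\end{proof}

\noindent{\bf Labels and checks.}
Layer 2 runs on $\SL_6(R)$. Let $v_1,\dots,v_6\in V$ be the columns of $g$, and group them into three points of $V^2$:
\[
p_1=(v_1,v_2),\qquad p_2=(v_3,v_4),\qquad p_3=(v_5,v_6).
\]
For $\kappa\in\EL_3(\F_2[s])$, let $\hat\kappa=\kappa\otimes I_2\in\Gamma_6$. Then $p_j(g\hat\kappa)=\sum_i\kappa_{ij}\,p_i(g)$, with the entries of $\kappa$ read in $\F_q$. Let $w_{12},w_{23}\in\Gamma_6$ be the permutation matrices that exchange columns $1,2$ and columns $2,3$. They belong to $\Gamma_6$ because the characteristic is $2$.

The \emph{label} of $g$ consists of a matrix $\pos_g\in\SL_6(R)$ and a polynomial map $\pi_g:\F_q^3\to\F_q^{3n+1}$ of degree at most $\Delta$. Put $\xi_g=\pi_g(1,0,0)$. A labeling is accepted at $g$ if all of the following hold.
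\begin{description}
\item[Position check.] $\pos_{g\sigma}=\pos_g\,\sigma$ for every $\sigma\in S_6$.
\item[Point check.] $\xi_{g\sigma}=\xi_g$ for every $\sigma=e_{ij}(\alpha)\in S_6$ with $j>2$.
\item[Subspace check.] $\pi_{g\hat\kappa}(z)=\pi_g(\kappa z)$ as polynomials in $z$, for every standard generator $\kappa$ of $\EL_3(\F_2[s])$.
\item[Certificate check.] Equations (\ref{eq-O1})--(\ref{eq-O3}) hold when $P(v_1,v_2)$, $P(v_2,v_1)$ and $P(v_1,v_3)$ are replaced by $\xi_g$, $\xi_{gw_{12}}$ and $\xi_{gw_{23}}$, and $b$ is computed from the first two columns of $\pos_g$.
\end{description}
These checks use a fixed window $W\subseteq\Gamma_6$, which contains $1$. They depend on $x$ and on the labels in the window, but not otherwise on $g$. Labels have length polynomial in $n$, and the checks take polynomial time.

\subsection{Analysis of Layer 2}

\begin{lemma}\label{lem-L2}
{\bf [Summary of Layer 2]}
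There is $\eta_1>0$ such that the following holds for all sufficiently long $x$. If $x\in\mathcal L$, some labeling is accepted everywhere. If $x\notin\mathcal L$, every labeling has rejection rate at least $\eta_1$.
\end{lemma}

\begin{proof}
If $x\in\mathcal L$, take $P$ from Lemma \ref{lem-arith}. The labels $\pos_g=g$ and $\pi_g(z)=P(z_1p_1+z_2p_2+z_3p_3)$ pass all checks.

Now suppose that some labeling has rejection rate less than $\eta_1$. In this proof, \emph{almost always} means with failure probability $O(\eta_1+2^{-n})$, with an absolute implied constant.

\emph{Positions.} By the position check and Lemma \ref{lem-columns} with $m=0$, the matrix $\pos_g\,g^{-1}$ almost always equals one fixed matrix $g_0$. Move the label of each $g$ to $g_0g$. This does not change the rejection rate, and afterwards $\pos_g=g$ almost always.

\emph{Points.} By the point check and Lemma \ref{lem-columns} with $m=2$, there is $F:V^2\to\F_q^{3n+1}$ such that $\xi_g=F(p_1(g))$ almost always.

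\emph{Lines.} The group $\EL_3(\F_2[s])$ acts on the right on $\SL_6(R)$ by $g\mapsto g\hat\kappa$, and on polynomial maps by $\pi\mapsto\pi\circ\kappa$. By the subspace check and Lemma \ref{lem-T}, for \emph{every} $\kappa$ we have $\pi_{g\hat\kappa}=\pi_g\circ\kappa$ almost always, with a constant independent of $\kappa$. Given $\lambda\in\F_q$, choose $\alpha\in\F_2[s]$ that reduces to $\lambda$, and let $\kappa=e_{21}(\alpha)$. Since $g\hat\kappa$ is uniform, almost always
\[
\pi_g(1,\lambda,0)=\xi_{g\hat\kappa}=F\big(p_1(g\hat\kappa)\big)=F(p_1+\lambda p_2).
\]
The left side has degree at most $\Delta$ in $\lambda$. By Fact \ref{fact-uniform}, the pair $(p_1,p_2)$ is nearly uniform. Averaging over $\lambda$ gives $\delta_\Delta(F)=O(\eta_1+2^{-n})$. By Lemma \ref{lem-lines} there is a polynomial map $P$ of degree at most $\Delta$ such that $\xi_g=P(v_1,v_2)$ almost always.

\emph{The certificate.} Apply the last statement at $g$, $gw_{12}$ and $gw_{23}$. By the certificate check and Fact \ref{fact-uniform}, $P$ satisfies (\ref{eq-O1})--(\ref{eq-O3}) for almost all $(v_1,v_2,v_3)\in V^3$. If $\eta_1$ is small and $n$ is large, this is more than half of all triples. The equations have degree at most $\Delta^2<q/2$, so they hold identically. By Lemma \ref{lem-arith}, $x\in\mathcal L$.
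\end{proof}

\subsection{Putting the Layers Together}

\begin{theorem}\label{th-hard}
There are $D$, tiling rules $\tile$ on $\Gamma_D$, and $\varepsilon>0$ such that for all sufficiently long $x$,
\[
x\in\mathcal L\ \Rightarrow\ \lambda_0(\tile(f_x,h_x))=0,\qquad
x\notin\mathcal L\ \Rightarrow\ \lambda_0(\tile(f_x,h_x))\ge\varepsilon N .
\]
Moreover $N=|x|^{O(|x|)}$, which is polynomial in the time bound for $\mathcal L$.
\end{theorem}

\begin{proof}
Write the labels of Layer 2 as strings of $n^c$ bits. Strings that do not encode a label are read as some default label. Let $\Phi$ be the following Turing machine. On input $f$ and strings $(Y_w)_{w\in W}$, it guesses $x$, verifies that $f=f_x$, and computes $h_x$. It then performs the checks of Layer 2, with $Y_w$ as the label of $gw$. By Lemma \ref{lem-encode}, at most one guess of $x$ can succeed. For some $c'>c$ and all large $n$, the machine runs within $n^{c'}/2$ steps.

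Lemmas \ref{lem-roots} and \ref{lem-separate} give an $r$-separated system with distinguished unknowns $(\varphi_w)_{w\in W}$. The system does not depend on $x$. Let $d$, $K$ and $\eta_0$ be as in Layer 1 for this system. Put $D=6+d$, and consider the block diagonal subgroup
\[
G'=\SL_6(R)\times K\ \le\ G(f_x,h_x).
\]
We use the tiles of Layer 1. A tiling of $G'$ then gives a tiling $T^g$ of $K$ for every $g\in\SL_6(R)$. The combined test accepts at $(g,k)$ if the Layer 1 test accepts $T^g$ at $k$ and
\begin{equation}\label{eq-link}
T^g_\tau(k)=T^{gw}_\tau(k),\qquad T^g_{\varphi_w}(k)=T^{gw}_{\varphi_1}(k)\qquad\text{for all }w\in W .
\end{equation}
Its tiles, its window in $\Gamma_D$, and its predicate are all independent of $x$.

Suppose $x\in\mathcal L$. Let $Y$ be a labeling that Layer 2 accepts everywhere. For each $g$, the machine $\Phi$ accepts $f_x$ together with the strings $Y(gw)$. So the system has a solution with $\varphi_w=\widehat{Y(gw)}$ for all $w$. Let $T^g$ be the tiling given by part 1 of Lemma \ref{lem-L1}. The unknown $\varphi_w$ at $g$ has the same value as $\varphi_1$ at $gw$, so (\ref{eq-link}) holds. The rejection rate is $0$.

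Suppose $x\notin\mathcal L$, and consider a tiling of $G'$ with rejection rate $\eta$. Call $g$ \emph{good} if the combined test rejects at $(g,k)$ for at most an $\eta_0$ fraction of the $k$. By Markov's inequality, at most a fraction $\eta/\eta_0$ of the $g$ are not good. For good $g$, part 2 of Lemma \ref{lem-L1} decodes a solution from $T^g$. By Lemma \ref{lem-roots}, this solution gives strings $(Y^g_w)_{w\in W}$ that pass the checks of Layer 2 for $x$.

Give each good $g$ the label $Y^g_1$, and label the other sites arbitrarily. If $gw$ is good for all $w\in W$, then (\ref{eq-link}) and part 3 of Lemma \ref{lem-L1} give $Y^g_w=Y^{gw}_1$ for all $w$. In that case Layer 2 accepts the labeling at $g$. By Lemma \ref{lem-L2},
\[
\eta_1\le|W|\,\eta/\eta_0 .
\]
Thus every tiling of $G'$ has rejection rate at least $\eta_0\eta_1/|W|$.

Lemma \ref{lem-window} converts the combined test into the required rules $\tile$. Finally, $N\le q^{nD^2}$, where $n=O(|x|)$ and $q=n^{O(1)}$.
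\end{proof}

Taking $\mathcal L$ to be $\nexp$-complete proves Theorem \ref{th-main}.

\section{Violating Almost All Constraints}\label{sec-small}

\begin{proof}[Proof of Theorem \ref{th-small}]
Containment in $\nexp$ is as before. For hardness, take $D$, $\tile$ and $\varepsilon$ from Theorem \ref{th-hard}. Write $G=G(f_x,h_x)$ and $S^+=S_D\cup\{1\}$. The elements of $S^+$ have distinct images in $G$.

Consider the following two-prover game. Choose $g\in G$ and $\sigma\in S^+$ uniformly. The first prover receives $g$ and names tiles for all the sites $gS^+$. The second receives $g\sigma$ and names one tile. They win if the first prover's tiles have cost $0$ on all edges leaving $g$, and the two provers agree at $g\sigma$.

If $\lambda_0=0$, the provers can always win. If $\lambda_0\ge\varepsilon|G|$, the second prover's answers form a tiling that violates an edge leaving $g$ for at least an $\varepsilon/|S_D|$ fraction of the $g$. At each such $g$ the provers lose for some $\sigma$. So the value of the game is at most $1-\varepsilon/(|S_D||S^+|)$. The sets of answers have constant size. By the parallel repetition theorem \cite{Raz98}, the value of $\ell$ parallel copies is at most $\rho^\ell$, for a constant $\rho<1$ independent of $x$.

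The repeated game is a tiling problem on $G^\ell$ with directions $(S^+)^\ell$. The tile at a site is the pair of answers that the two provers would give to that question, and the constraint on an edge depends only on its direction. Embed $G^\ell$ block diagonally in $\SL_{\ell D}(R)$. Each coset of $G^\ell$ carries a separate copy of this problem.

Let $S$ consist of the elements of $(S^+)^\ell$ other than $1$, together with the elements of $S_{\ell D}$. Give cost $0$ to all edges in directions outside $(S^+)^\ell$. Then $S$ generates $\Gamma_{\ell D}$. If $x\in\mathcal L$, all constraints can be satisfied. Otherwise the satisfied fraction is at most
\[
\frac{\rho^\ell|S^+|^\ell+3(\ell D)^2}{|S^+|^\ell-1},
\]
which is less than $\delta$ for a large constant $\ell$.
\end{proof}

\section{The Thermodynamic Limit is Uncomputable}\label{sec-limit}

\begin{proof}[Proof of Theorem \ref{th-limit}]
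Given a deterministic Turing machine $\mathcal M$, let $\Phi$ treat its input as blank, simulate $\mathcal M$, and accept if $\mathcal M$ halts. Apply Lemma \ref{lem-roots} with $m=0$, $c=1$ and $c'=2$, and then Lemma \ref{lem-separate}. We obtain an $r$-separated system, where $r$ does not depend on $\mathcal M$. If $\mathcal M$ halts, the system has a solution over every irreducible $f$ of sufficiently large degree. If $\mathcal M$ does not halt, it has a solution over none.

Take the Layer 1 test for this system and put $D=d$. For every $h$, the ring $\F_2[s,t]/(f,h)$ contains $R_0$, so $K$ is a subgroup of $G(f,h)$. Let $\tile$ be the rules given by Lemma \ref{lem-window}. They can be computed from $\mathcal M$. The dimension $d$, the window $W$ of the test, and the constant $\eta_0$ depend only on $r$.

By Lemma \ref{lem-L1}, the first case of the theorem holds if $\mathcal M$ halts. Otherwise the second case holds, with $\varepsilon=\eta_0/C_W$. An algorithm that distinguished the two cases would decide the halting problem.
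\end{proof}

\end{document}
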